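# The minimax regret of bandits with knapsacks, up to a constant factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider stochastic bandits with knapsacks with $m$ arms, $d$ resources and budget $B$. We show that the minimax expected regret against the optimal dynamic policy is
$$\Theta\Big(\min\Big\{\mathrm{OPT},\ \sqrt{m\,\mathrm{OPT}}+\mathrm{OPT}\sqrt{\tfrac{m+\ln d}{B}}\Big\}\Big),$$
with universal constants. The upper bound does not depend on the horizon, and the algorithm does not know $\mathrm{OPT}$. The lower bound holds for every horizon above a constant multiple of $\max(B,\mathrm{OPT})$.

## 1. Introduction

### Model

We use the model of Badanidiyuru, Kleinberg and Slivkins [BKS]. Pulling an arm $x\in[m]$ reveals a reward in $[0,1]$ and a consumption vector in $[0,1]^d$. The pair is drawn independently from an unknown distribution that depends on $x$. Its coordinates may be arbitrarily correlated.

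Every resource has budget $B\ge1$. Unequal budgets reduce to this case by rescaling, with $B$ the smallest budget. One resource is time: every pull consumes $B/T$ of it, where $T\ge B$ is the horizon.

Play stops in the first round $\tau$ in which a budget is exceeded, and $\mathrm{REW}$ is the reward collected before that round. $\mathrm{OPT}$ is the largest expected reward of a policy that knows the distributions. The regret is $\mathrm{OPT}-\mathbb E\,\mathrm{REW}$.

### Best previous results

The main theorem of [BKS] gives regret
$$O\Big(\sqrt{\log(dT)}\,\big(\sqrt{m\,\mathrm{OPT}}+\mathrm{OPT}\sqrt{m/B}\big)+m\log(dT)\log T\Big).$$
The same paper proves the lower bound $\Omega(\min\{\mathrm{OPT},\sqrt{m\,\mathrm{OPT}}+\mathrm{OPT}\sqrt{m/B}\})$, which does not involve $d$.

Agrawal and Devanur [AD, Theorem 4.2] obtain, with probability $1-\delta$, regret
$$O\Big(\sqrt{\log(mdT/\delta)}\,\big(\sqrt{m\,\mathrm{OPT}}+\mathrm{OPT}\sqrt{m/B}\big)+m\log(mdT/\delta)\Big).$$

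To my knowledge these are the best general worst-case bounds. Immorlica et al. [ISSS] and Kesselheim and Singla [KS] play an adversarial bandit algorithm against resource prices. This separates the contributions of arms and resources, but their bounds grow polynomially with $T$. Instance-dependent logarithmic bounds [FJ, SS] need further assumptions.

### New results

Write $\Lambda=m+\ln d$. All constants hidden by $O$, $\Omega$ and $\Theta$ are universal.

**Theorem 1.** There is an algorithm, knowing only $m,d,B,T$, whose regret on every instance is
$$O\Big(\sqrt{m\,\mathrm{OPT}}+\mathrm{OPT}\sqrt{\Lambda/B}\Big).$$

**Theorem 2.** Let $m,d\ge2$, $B\ge1$, $v>0$ and $T\ge600\max(B,v)$. Every algorithm has regret
$$\Omega\Big(\min\big\{v,\ \sqrt{mv}+v\sqrt{\Lambda/B}\big\}\Big)$$
on some instance with these parameters and $\mathrm{OPT}\le v$.

Together the theorems determine the minimax regret over instances with $\mathrm{OPT}\le v$ up to a constant factor. They improve earlier work in three ways.

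1. The horizon disappears. The earlier bounds become vacuous as $T\to\infty$ with the other parameters fixed.
2. The product $m\log d$ becomes the sum $m+\log d$, and $d$ disappears from the first term. For $d=2^m$ this saves a factor $\sqrt m$.
3. The remaining dependence on $d$ is necessary, even with two arms and even against the optimal policy rather than its linear relaxation.

The algorithm solves explicit convex programs. I assume they are solved exactly and make no claim about running time.

### Approach and credits

As in [BKS], we price resources by exponential weights and estimate rewards optimistically. As in [ISSS, KS], an adversarial bandit algorithm responds to the prices. Ours uses the Tsallis potential of Audibert and Bubeck [AB] and freezes bad arms, a device from small-loss bounds [AAGO, BS]. Our reward index follows the idea behind MOSS [AB] of controlling the expected failure of optimism.

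Two further ideas are needed.

- We sample each arm inversely to its reward index. Time is then measured in units of reward, and the problem becomes a small-loss bandit problem.
- An initial calibration finds the scales of the arms without paying $\log T$ or $\log d$ per arm.

## 2. Preliminaries

Let $r(x)$ and $c(x)$ be the mean reward and mean consumption of arm $x$. Let $C$ be the matrix with columns $c(x)$. Vector inequalities are coordinatewise, and a scalar in a vector expression denotes a constant vector. Put
$$\nu=\max\{r\cdot\zeta:\ \zeta\ge0,\ C\zeta\le1\},\qquad V=\nu B.$$
We may assume $\nu>0$.

Suppose a procedure never consumes more than $b$ of any resource, and let $N$ be its vector of pull counts. Wald's identity gives
$$C\,\mathbb EN\le b,\qquad \mathbb E[\text{reward}]=r\cdot\mathbb EN\le\nu b.\tag{1}$$
Including round $\tau$, any policy consumes at most $B+1$ of each resource. Hence $\mathrm{OPT}\le\nu(B+1)$.

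Most of the work goes into the following statement.

**Proposition 3.** There are universal constants $K\ge1$ and $0<\varepsilon_0\le1/(20K)$ with the following property. Whenever $b\le B$ and $\sqrt{\Lambda/b}\le\varepsilon\le\varepsilon_0$, there is a routine $\mathcal A(b,\varepsilon)$ that never consumes more than $b$ of any resource and has expected reward at least
$$\nu b-K(\varepsilon\nu b+m/\varepsilon).$$

Sections 3–5 prove this. In those sections, fix $b$ and $\varepsilon$, and put $\kappa=\ln(1/\varepsilon)\ge1$. Note that $1\le\Lambda\le\varepsilon^2b$. We view each arm as an infinite tape of independent outcomes, which the routine reads in order.

Let $P=\{\zeta\ge0:C\zeta\le b\}$. It is compact because time is a resource. Let $\xi$ maximize $\sum_x\ln\xi_x$ over $P$. This is the proportionally fair point, and it is used only in the analysis. First-order optimality gives
$$\sum_x\zeta_x/\xi_x\le m\qquad\text{for all }\zeta\in P.\tag{2}$$

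Finally, for $L\ge0$ let $\Psi(L)=\ln\big(\frac1d\sum_ie^{L_i}\big)$. Its gradient is the probability vector proportional to $(e^{L_i})_i$, and
$$\|L\|_\infty-\ln d\le\Psi(L)\le\|L\|_\infty.\tag{3}$$

## 3. First phase: calibration

Split each tape into consecutive blocks of lengths $1,2,4,\dots$. Let $D_{x,k}$ be the total consumption vector of the block of length $2^k$ on tape $x$. For a *level vector* $l\in\mathbb Z_{\ge0}^m$, put
$$L(l)=\sum_x\sum_{k<l_x}D_{x,k}.$$
The procedure reads one block beyond those counted in $L(l)$.

Let $J=\lceil\log_2T\rceil$, $\delta_j=2^{-j}\varepsilon^2$ and $\theta_j=\delta_jb/m$.

**Calibration.** Set $l=0$ and read block $0$ of every arm. Then run stages $j=J,J-1,\dots,0$. Stage $j$ repeats the following steps.

1. Find $\phi\in[0,1]^m$ minimizing
$$\Psi\Big(L(l)+\sum_x\phi_xD_{x,l_x}\Big)-\theta_j\sum_x(l_x+\phi_x).\tag{4}$$
2. If some $\phi_x=1$, increase one such $l_x$ by one and read the new block $l_x$ of that arm. Otherwise end the stage.

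Before each pull, abort the whole routine if the consumption of some resource exceeds $\varepsilon b-1$. Thus calibration consumes at most $\varepsilon b$ of each resource and makes at most $T$ pulls.

**Lemma 4.** If $\varepsilon_0$ is small enough, then with probability at least $1-3\varepsilon$ calibration does not abort, and its pull counts $n_x\ge1$ satisfy
$$\sum_x\ln(\xi_x/n_x)\le42m\kappa.$$

**Proof.**

*Step 1: uniform concentration.* Let $H(n)$ be the total consumption in the first $n_x$ entries of each tape $x$. Put $\Gamma=2(\Lambda+\kappa)\le4\kappa\varepsilon^2b$. We claim that with probability at least $1-2\varepsilon$,
$$Cn\le2H(n)+2\Gamma\quad\text{and}\quad H(n)\le2Cn+\Gamma\qquad\text{for all }n\in\mathbb Z_{\ge0}^m.\tag{5}$$

A variable $X\in[0,1]$ of mean $a$ satisfies $\mathbb Ee^{a/2-X}\le1$ and $\mathbb Ee^{X-2a}\le1$. Fix a resource and one of these two types of increment. Let $Y_x\ge0$ be the supremum of their partial sums along tape $x$. Ville's maximal inequality gives $\Pr(Y_x\ge t)\le e^{-t}$, so $\mathbb Ee^{Y_x/2}\le2$.

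The tapes are independent, so $\Pr(\sum_xY_x\ge\Gamma)\le2^me^{-\Gamma/2}\le\varepsilon/d$. A union bound proves the claim.

Write $2^l=(2^{l_x})_x$ and define
$$z_x(l)=\ln(\xi_x/2^{l_x}),\qquad h(l)=\sum_x|z_x(l)|.$$
For every level vector reached by the procedure, $H(2^l-1)=L(l)\le\varepsilon b$. On (5) this implies $C2^l\le2\varepsilon b+2\Gamma+m\le b$. Therefore (2) gives
$$\sum_x(-z_x(l))_+\le\sum_x2^{l_x}/\xi_x\le m.\tag{6}$$

*Step 2: an exponential moment.* Fix any $j\ge0$ and any deterministic $l$. Put
$$\theta=\theta_j,\quad R=\lceil1/\theta\rceil,\quad\lambda_x=\ln(1+\delta_j\xi_x/2^{l_x}),\quad y^0=\nabla\Psi(L(l)).$$
For a tuple $I=(i_1,\dots,i_R)$ of resources, define
$$G_x(I)=\sum_s\Big(1-\prod_{k=1}^R(1-c_{s,i_k})\Big),$$
where $c_s$ ranges over the consumption vectors in block $l_x$ of arm $x$. The summands are independent, lie in $[0,1]$, and have mean at most $\sum_kc_{i_k}(x)$. Hence
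$$\mathbb E\,e^{\sum_x\lambda_xG_x(I)}\le\exp\Big(\sum_x(e^{\lambda_x}-1)2^{l_x}\sum_kc_{i_k}(x)\Big)\le e^{R\delta_jb}=e^{R\theta m}.$$

Let $M_{j,l}$ be the average of $e^{\sum_x\lambda_xG_x(I)}$ over $I\sim(y^0)^{\otimes R}$. Since $y^0$ depends only on earlier blocks, $\mathbb EM_{j,l}\le e^{R\theta m}$. Also
$$\sum_le^{-h(l)/4}\le\Big(\frac2{1-2^{-1/4}}\Big)^m\le e^{3m}.$$
By Markov's inequality and a union bound, with probability at least $1-\varepsilon$,
$$\ln M_{j,l}\le R\theta m+h(l)/4+3m+(j+1)+\kappa\qquad\text{for all }j,l.\tag{7}$$
Assume (5) and (7) from now on.

*Step 3: a stage can end only near the fair point.* Suppose stage $j$ ends at level vector $l$ with minimizer $\phi$. Let $y=\nabla\Psi(L(l)+\sum_x\phi_xD_{x,l_x})$. All $\phi_x<1$, so optimality gives $y\cdot D_{x,l_x}\ge\theta$ for every $x$, with equality when $\phi_x>0$.

The quantity $\ln(y_i/y_i^0)$ is at most the $i$th coordinate of $\sum_x\phi_xD_{x,l_x}$. Consequently
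$$\mathrm{KL}(y\|y^0)\le\sum_x\phi_x\,y\cdot D_{x,l_x}\le\theta m.$$

Let $\bar G_x$ be the average of $G_x(I)$ over $I\sim y^{\otimes R}$. If $\theta\ge1$, then $R=1$ and $\bar G_x=y\cdot D_{x,l_x}\ge\theta$. If $\theta<1$, then
$$\bar G_x=\sum_s\big(1-(1-y\cdot c_s)^R\big)\ge1-\prod_s(1-y\cdot c_s)^R\ge1-e^{-R\theta}\ge\tfrac12.$$
In both cases $\bar G_x\ge\frac12\max(1,\theta)$ and $R\theta\le2\max(1,\theta)$.

The Donsker–Varadhan inequality $\mathbb E_\mu f\le\mathrm{KL}(\mu\|\mu')+\ln\mathbb E_{\mu'}e^f$ gives $\sum_x\lambda_x\bar G_x\le R\theta m+\ln M_{j,l}$. With (7) we obtain
$$\sum_x\lambda_x\le14m+h(l)/2+2(j+1)+2\kappa.$$
On the other hand, $\lambda_x\ge(z_x(l))_+-\ln(1/\delta_j)$ and $\ln(1/\delta_j)\le j+2\kappa$. So (6) gives
$$h(l)\le\sum_x\lambda_x+m(j+2\kappa)+m.$$
Combining the last two displays,
$$h(l)\le m(34+6j+8\kappa)\le42m(j+\kappa).\tag{8}$$

*Step 4: calibration does not abort.* Within a stage, the minimum of (4) never increases. Indeed, after $l_x$ is increased, replacing $\phi_x=1$ by $\phi_x=0$ reproduces the previous value. So if stage $j$ starts at $l$ and reaches $l'$, then
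$$\Psi(L(l'))-\Psi(L(l))\le\theta_j\Big(m+\sum_x(l'_x-l_x)\Big).$$

For $j=J$ the right side is at most $\theta_J(m+T)\le2\varepsilon^2b$. For $j<J$, the vector $l$ ended stage $j+1$, so (6) and (8) give
$$(\ln2)\sum_x(l'_x-l_x)=\sum_x\big(z_x(l)-z_x(l')\big)\le42m(j+1+\kappa)+m.$$
Summing over stages and using (3), every level vector reached satisfies
$$\|L(l)\|_\infty\le\ln d+2\varepsilon^2b+O(\varepsilon^2b)\sum_{j\ge0}2^{-j}(j+1+\kappa)=O(\kappa\varepsilon^2b).$$

While the procedure is at $l$, its actual consumption is at most $H(2^{l+1}-1)$. Applying both parts of (5),
$$H(2^{l+1}-1)\le8L(l)+9\Gamma+2m=O(\kappa\varepsilon^2b).$$
For small $\varepsilon_0$ this is below $\varepsilon b/2\le\varepsilon b-1$, so no abort occurs.

At the end, $n_x\ge2^{l_x}$, and (8) with $j=0$ proves the lemma. ∎

## 4. A reward index

Fix an arm with mean reward $r$. Let $S_n$ be the sum of the first $n$ rewards on its tape. For $n\ge1$ define
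$$U_n=\frac{S_n+\varepsilon^{-1/2}(1+S_n)^{1/4}}{n}.$$

**Lemma 5.** There are nonnegative functions $Z,w_1,w_2,\dots$ of the tape, with $\mathbb EZ=O(\varepsilon)$ and $\sum_n\mathbb Ew_n\le22/\varepsilon$, such that for all $n$,
$$(1-Z)r\le U_n\le(1+3\varepsilon)r+\frac{\varepsilon^{-1/2}}n+w_n.$$

**Proof.** If $r=0$, take $Z=w_n=0$. Assume $r>0$.

*Lower bound.* Take $Z=\sup_n(1-U_n/r)_+$. For $\mu\in\{1,2,4,\dots\}$ let
$$Y_\mu=\mu^{-1/2}\max_{n\le2\mu/r}(nr-S_n)_+.$$
For $\lambda\ge0$, the process $\exp(\lambda(nr-S_n)-\lambda^2nr/2)$ is a supermartingale. Hence $\Pr(Y_\mu\ge t)\le e^{-t^2/4}$.

Suppose $z=1-U_n/r>0$. Then $nr-S_n>\varepsilon^{-1/2}(1+S_n)^{1/4}$, and in particular $nr>\varepsilon^{-1/2}$. Choose $\mu$ with $\mu\le nr<2\mu$. We have $z\le Y_\mu/\sqrt\mu$, and there are two cases.

- If $S_n\ge nr/2$, then $Y_\mu^4\ge1/(2\varepsilon^2\mu)$, so $z\le2Y_\mu^4\varepsilon^{3/2}\mu^{1/4}$.
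- If $S_n<nr/2$, then $Y_\mu^2\ge nr/4\ge\varepsilon^{-1/2}/4$, so $z\le1\le64Y_\mu^6\varepsilon^{3/2}$.

Therefore
$$Z\le64\sum_\mu(1+Y_\mu)^6\min\{\mu^{-1/2},\varepsilon^{3/2}\mu^{1/4}\}.$$
The minima are at most $\varepsilon$ and decay geometrically on both sides of $\mu=\varepsilon^{-2}$. So $\mathbb EZ=O(\varepsilon)$.

*Upper bound.* Let $n_0=1/(r\varepsilon^2)$. For $n\le n_0$, take $w_n=|S_n/n-r|+\varepsilon^{-1/2}S_n^{1/4}/n$. Then $\mathbb Ew_n\le\sqrt{r/n}+\varepsilon^{-1/2}r^{1/4}n^{-3/4}$. These terms sum to at most $6/\varepsilon$.

For $n>n_0$ we have $\varepsilon^{-1/2}S_n^{1/4}\le\varepsilon(nr)^{3/4}S_n^{1/4}\le\varepsilon\max(nr,S_n)$. Thus
$$U_n\le\varepsilon^{-1/2}/n+(1+\varepsilon)\max(r,S_n/n),$$
and we may take
$$w_n=2\big(S_n/n-(1+\varepsilon)r\big)_+\le\frac{2(S_n-nr)^4}{n(\varepsilon nr)^3}.$$
Since $\mathbb E(S_n-nr)^4\le nr+3(nr)^2\le4(nr)^2$, we get $\mathbb Ew_n\le8/(n^2r\varepsilon^3)$. These terms sum to at most $16/\varepsilon$. ∎

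## 5. Second phase, and proof of Proposition 3

If calibration does not abort, the routine continues with rounds numbered $t=1,2,\dots$. It maintains the vector $Q_t$ of consumption in this phase and estimated losses $\widehat F_t(x)$, all initially zero. An arm is *active* while its estimated loss is below $b$.

While $\|Q_{t-1}\|_\infty\le(1-\varepsilon)b-1$, play round $t$ as follows.

1. Set the prices $y_t=\nabla\Psi(\varepsilon Q_{t-1})$.
2. Let $u_t(x)>0$ be the index $U_n$ of arm $x$, where $n$ counts its pulls so far, including calibration.
3. For active arms set $p_t(x)=b/(\widehat F_{t-1}(x)-\sigma_t)^2$, and for other arms set $p_t(x)=0$. Here $\sigma_t$ is the unique number below all active $\widehat F_{t-1}(x)$ for which $\sum_xp_t(x)=1$. If no arm is active, take $p_t$ uniform.
4. Pull $x_t=x$ with probability $p_t(x)/(u_t(x)W_t)$, where $W_t=\sum_zp_t(z)/u_t(z)$.
5. Observe the consumption $c_t$ and put $\ell_t=y_t\cdot c_t\in[0,1]$. Put $\hat\ell_t(x_t)=\ell_t/p_t(x_t)$, and $\hat\ell_t(x)=0$ for $x\ne x_t$. Update $Q_t=Q_{t-1}+c_t$ and $\widehat F_t=\widehat F_{t-1}+\hat\ell_t$.

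Step 5 deliberately divides by $p_t$ and not by the sampling probability. The two phases together consume at most $b$ of each resource.

Let $t_*$ be the last round and $F_t=\sum_{s\le t}\ell_s$.

**The priced loss tracks the budget.** We have
$$\Psi(\varepsilon Q_t)-\Psi(\varepsilon Q_{t-1})=\ln\sum_iy_{t,i}e^{\varepsilon c_{t,i}}\in[\varepsilon\ell_t,\ \varepsilon(1+\varepsilon)\ell_t].$$
By (3), $F_t\le\|Q_t\|_\infty\le(1+\varepsilon)F_t+(\ln d)/\varepsilon$. The stopping rule and $\Lambda\le\varepsilon^2b$ then give
$$(1-4\varepsilon)b\le F_{t_*}\le b.\tag{9}$$

**Lemma 6.** On every sample path, for all $x$ and all $t\le t_*$,
$$F_t-\widehat F_t(x)\le3\sqrt{mb}+m\le4\varepsilon b.$$

**Proof.** If $x$ is inactive after round $t$, then $\widehat F_t(x)\ge b\ge F_t$. Otherwise the active set has been nonempty throughout. Define
$$\Phi_s=\max_\sigma\Big\{\sigma-\sum_{z\text{ active}}\frac b{\widehat F_s(z)-\sigma}\Big\},$$
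where $\sigma$ ranges below all active $\widehat F_s(z)$. The maximizer for $\Phi_{s-1}$ is $\sigma_s$. Also $\Phi_0=-2\sqrt{mb}$ and $\Phi_t\le\widehat F_t(x)$.

To bound $\Phi_s-\Phi_{s-1}$ from below, keep $\sigma=\sigma_s$. If round $s$ deactivates an arm, the increase is at least $0\ge\ell_s-1$. This happens at most $m$ times.

In any other round, write $p=p_s(x_s)$ and $g=\widehat F_{s-1}(x_s)-\sigma_s=\sqrt{b/p}$. The increase is at least
$$\frac bg-\frac b{g+\ell_s/p}\ge\ell_s-\frac{\ell_s^2}{\sqrt{bp}}\ge\ell_s-\frac{\ell_s}{\sqrt{bp}}.$$
Over these rounds, $\sum\ell_s\le b$ and $\sum\ell_s/p_s(x_s)\le mb$. By Cauchy–Schwarz, the subtracted terms total at most $\sqrt{mb}$. Hence $\Phi_t\ge F_t-3\sqrt{mb}-m$. ∎

Put $v=\nu b$, and choose $\xi^*\in P$ with $r\cdot\xi^*=v$. Let $\mathcal G$ be the event that the conclusion of Lemma 4 holds. It is determined by the end of calibration. We bound
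$$\mathcal U=\mathbb E\Big[\mathbf 1_{\mathcal G}\sum_{t\le t_*}u_t(x_t)\Big]$$
from both sides.

**Lower bound on $\mathcal U$.** Define
$$q_t(x)=\frac{\xi_x^*}v\min\{r(x),u_1(x),\dots,u_t(x)\}.$$
This vector is determined before round $t$, is nonincreasing in $t$, and has $\|q_1\|_1\le1$. By Lemma 5,
$$\|q_t\|_1\ge1-\bar Z,\qquad\text{where }\bar Z=\sum_x\xi_x^*r(x)Z_x/v\text{ and }\mathbb E\bar Z=O(\varepsilon).$$

Set $q_{t_*+1}=0$. Summation by parts and Lemma 6 give, for each $x$,
$$\sum_{t\le t_*}q_t(x)\big(\ell_t-\hat\ell_t(x)\big)=\sum_{t\le t_*}\big(q_t(x)-q_{t+1}(x)\big)\big(F_t-\widehat F_t(x)\big)\le4\varepsilon b\,q_1(x).$$
Summing over $x$ and using (9),
$$\sum_{t\le t_*}q_t\cdot\hat\ell_t\ge(1-8\varepsilon-\bar Z)b.\tag{10}$$

Let $\mathbb E_t$ denote expectation given the history before round $t$. Then $\mathbb E_tu_t(x_t)=1/W_t$, and
$$\mathbb E_t[q_t\cdot\hat\ell_t]\le\sum_xq_t(x)\frac{y_t\cdot c(x)}{u_t(x)W_t}\le\frac{y_t\cdot C\xi^*}{vW_t}\le\frac bv\,\mathbb E_tu_t(x_t).$$
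Multiply (10) by $\mathbf 1_{\mathcal G}$ and take expectations. Since $\Pr(\mathcal G)\ge1-3\varepsilon$, we obtain
$$\mathcal U\ge(1-O(\varepsilon))v.\tag{11}$$

**Upper bound on $\mathcal U$.** Let $N_x$ count the pulls of $x$ in the whole routine. The second phase pulls $x$ with index $U_n$ once for each $n_x\le n<N_x$, and
$$\sum_{n=n_x}^{N_x-1}\frac1n\le1+\ln\frac{N_x}{n_x}\le1+\ln\frac{\xi_x}{n_x}+\frac{N_x}{\xi_x}.$$
By (1) and (2), $\mathbb E\sum_xN_x/\xi_x\le m$. Lemmas 4 and 5 therefore give
$$\mathcal U\le(1+3\varepsilon)\,r\cdot\mathbb EN+\varepsilon^{-1/2}(2m+42m\kappa)+22m/\varepsilon.$$

Now $\kappa\le\varepsilon^{-1/2}$ and $r\cdot\mathbb EN\le v$. Comparing with (11) yields $r\cdot\mathbb EN\ge v-O(\varepsilon v+m/\varepsilon)$. This determines $K$, and we then decrease $\varepsilon_0$ if necessary. Proposition 3 is proved. ∎

## 6. Proof of Theorem 1

The best choice of $\varepsilon$ depends on the unknown $\nu$, so we tune it from the reward already collected. We show that
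$$V-\mathbb E\,\mathrm{REW}=O\big(\sqrt{mV}+V\sqrt{\Lambda/B}\big).\tag{12}$$

This is trivial if $B<2\Lambda/\varepsilon_0^2$. Otherwise choose an integer $s\ge1$ such that $b_1=2^{-s}B$ lies in $[\Lambda/\varepsilon_0^2,\,2\Lambda/\varepsilon_0^2)$. Put $b_k=2^{k-1}b_1$ and $v_k=\nu b_k$.

In epoch $k=1,\dots,s$, run a fresh copy of $\mathcal A(b_k,\varepsilon_k)$ and call its reward $A_k$. Here
$$\varepsilon_k=\max\big\{\sqrt{\Lambda/b_k},\ \varepsilon_0\alpha_k\big\},\qquad\alpha_k=\sqrt{\frac m{m+A_1+\dots+A_{k-1}}}.$$
The epochs consume at most $B-b_1$ of each resource. After them, play arbitrarily.

Let $\mathbb E_k$ denote expectation given the earlier epochs. We claim that
$$\mathbb E_k\alpha_{k+1}\le\tfrac23\alpha_k+O\big(\sqrt{m/v_k}\big).\tag{13}$$

First suppose $Km/\varepsilon_k>v_k/20$. Then $\alpha_{k+1}\le\alpha_k\le\min\{1,20Km/(\varepsilon_0v_k)\}$, which implies (13).

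Otherwise $v_k\ge20$, and Proposition 3 gives $\mathbb E_kA_k\ge0.9v_k$. By (1), at any point of the epoch the conditional expectation of its remaining reward is at most $v_k$. Expanding the square therefore gives
$$\mathbb E_kA_k^2\le(1+2v_k)\,\mathbb E_kA_k\le2.1v_k\,\mathbb E_kA_k.$$
By the Paley–Zygmund inequality, $A_k\ge0.09v_k$ with conditional probability at least $0.81\cdot0.9/2.1>1/3$. On that event $\alpha_{k+1}=O(\sqrt{m/v_k})$, and always $\alpha_{k+1}\le\alpha_k$. This proves (13).

Since $2/3<1/\sqrt2$, iterating (13) gives
$$\mathbb E\alpha_k\le(2/3)^{k-1}+O\big(\sqrt{m/v_k}\big)\le\sqrt{b_1/b_k}+O\big(\sqrt{m/v_k}\big).$$
Hence $\mathbb E\varepsilon_k=O(\sqrt{\Lambda/b_k}+\sqrt{m/v_k})$. By Jensen's inequality and (1), also $\mathbb E[m/\varepsilon_k]\le\varepsilon_0^{-1}\sqrt{m(m+v_k)}$.

When $v_k\ge m$, Proposition 3 now gives
$$v_k-\mathbb EA_k=O\big(\sqrt{mv_k}+\nu\sqrt{\Lambda b_k}\big).$$
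When $v_k<m$ the same bound is trivial. Summing these geometric series and adding $\nu b_1=O(\nu\sqrt{\Lambda B})$ proves (12).

Thus $\mathbb E\,\mathrm{REW}\ge f(V)$, where $f(u)=u\,(1-K'\sqrt{m/u}-K'\sqrt{\Lambda/B})_+$ for a universal $K'$. The function $f$ is nondecreasing, and $V\ge\mathrm{OPT}\cdot B/(B+1)$. So the regret is at most
$$\mathrm{OPT}/B+K'\big(\sqrt{m\,\mathrm{OPT}}+\mathrm{OPT}\sqrt{\Lambda/B}\big),$$
and the first term is absorbed by the last. ∎

## 7. Proof of Theorem 2

We prove one lower bound for each of the three contributions. Parts (a) and (b) follow [ACFS, BKS] and are included so that the bound holds for every stated horizon. Part (c) is new. When we count pulls in the first $n$ rounds, we extend the algorithm arbitrarily past its stopping time.

We use the following standard fact [ACFS].

**Fact.** Let $p\le1/4$, $\gamma\le1/2$ and $np\gamma^2\le m/32$, and fix a sign. Suppose every arm yields Bernoulli($p$) observations, except for one special arm of mean $p(1\pm\gamma)$. For some choice of the special arm, the other arms are pulled at least $n/4$ times in expectation during the first $n$ rounds.

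To see this, note that when no arm is special, some arm is pulled at most $n/m\le n/2$ times in expectation. Making it special changes the law of the history by KL divergence at most $(n/m)\cdot4p\gamma^2\le1/8$. By Pinsker's inequality, its expected count increases by at most $n/4$.

**(a) The term $\sqrt{mv}$.** Only time is consumed. Rewards are Bernoulli($p$) with $p=v/(2T)$, and the special arm has mean $p(1+\gamma)$ with $\gamma=\frac14\min(1,\sqrt{m/v})$. Then $\mathrm{OPT}\le v$. The Fact with $n=T$ gives regret at least $\gamma v/8$.

In (b) and (c), put $p=\min(1/16,B/v)$ and give every pull the deterministic reward $\rho=vp/(4B)$. In both constructions, one fixed resource is consumed by every arm at mean rate at least $p/2$. Hence $\mathrm{OPT}\le2\rho(B+1)/p\le v$.

Let $\tau^*$ be the stopping time of the policy that always pulls a best arm. The regret is at least
$$\rho(\mathbb E\tau^*-\mathbb E\tau)=\frac v{4B}\,p\,(\mathbb E\tau^*-\mathbb E\tau).\tag{14}$$
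Let $N_{\rm bad}$ count the algorithm's pulls of inferior arms through round $\tau$.

**(b) The term $v\sqrt{m/B}$.** One resource besides time is consumed. Its consumption is Bernoulli($p$), except that the special arm has mean $q=p(1-\gamma)$, where $\gamma=\frac12\min(1,\sqrt{m/B})$.

Take $n=\lfloor B/(8p)\rfloor\ge B/(16p)$. Markov's inequality gives $\Pr(\tau<n)\le1/8$. By the Fact, $\mathbb EN_{\rm bad}\ge n/8$ for some choice of the special arm.

With $B'=\lfloor B\rfloor+1$, Wald's identity gives $q\,\mathbb E\tau+p\gamma\,\mathbb EN_{\rm bad}\le B'$ and
$$q\,\mathbb E\tau^*=\mathbb E\min\{B',\mathrm{Bin}(T+1,q)\}\ge B'-e^{2B-Tp/4}\ge B'-\tfrac1{512}.$$
Here we used $z_+\le e^z$ and $Tp\ge600B/16$. Since $\gamma B\ge1/2$,
$$q(\mathbb E\tau^*-\mathbb E\tau)\ge\gamma B/128-1/512\ge\gamma B/256.$$
By (14), the regret is $\Omega(\gamma v)$.

**(c) The term $v\sqrt{(\ln d)/B}$.** Let $k=\min(d-1,\lfloor e^{B/40}\rfloor)$. We may assume that $k$ exceeds a large universal constant, since otherwise (b) already gives the desired bound. Put $\gamma=\sqrt{10\ln k/B}$. Then $\gamma\le1/2$ and $\gamma=\Omega(\min\{1,\sqrt{(\ln d)/B}\})$.

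Split the arms into two nonempty groups, one good and one bad. A pull consumes $k$ non-time resources independently, each as Bernoulli($p$), except for one hidden resource $i$. That resource has mean $p(1+\gamma)$ for good arms and $p(1+2\gamma)$ for bad arms.

*The algorithm.* Take $n=\lfloor B/(200p)\rfloor\ge B/(400p)$. The first $n$ rounds can be simulated from $n$ samples of each group. Let $\mathbb P_0$ be the law of these samples when all means equal $p$. Under $\mathbb P_0$, some group receives at least $n/2$ of the first $n$ pulls in expectation. Declare that group bad.

Let $\mathbb P_1$ be the law of the samples when $i$ is uniformly random. Under $\mathbb P_0$, the likelihood ratios for the $k$ choices of $i$ are independent and have mean one. So
$$\chi^2(\mathbb P_1\|\mathbb P_0)\le\frac1k\Big(1+\frac{p\gamma^2}{1-p}\Big)^n\Big(1+\frac{4p\gamma^2}{1-p}\Big)^n\le\frac{e^{10np\gamma^2}}k\le k^{-1/2}.$$
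The total variation distance is therefore at most $1/8$.

All consumption means of these resources are at most $2p$, so $\Pr(\tau<n)\le ke^{4np-B}\le1/8$. Hence $\mathbb EN_{\rm bad}\ge n/4$ for some $i$. Wald's identity for that resource gives $p(1+\gamma)\mathbb E\tau+p\gamma\,\mathbb EN_{\rm bad}\le B+1$, and so
$$p\,\mathbb E\tau\le\frac B{1+\gamma}+1-\frac{\gamma B}{2400}.\tag{15}$$

*The informed policy.* Pull a good arm $t_0=\lfloor B/(p(1+\gamma))\rfloor\le T$ times, ignoring the stopping rule. Let $X_j$ be the resulting consumption of resource $j$. After time $\tau^*$, the exhausted resource is still consumed at mean rate at least $p$. Therefore
$$p\,\mathbb E(t_0-\tau^*)_+\le\sum_j\mathbb E(X_j-B)_+.$$

The hidden resource has mean and variance at most $B$, so it contributes at most $\sqrt B$. For each of the other resources, take $\lambda=\ln(1+\gamma)\ge\gamma/2$. Then
$$\mathbb E(X_j-B)_+\le\frac{\mathbb Ee^{\lambda(X_j-B)}}\lambda\le\frac2\gamma\exp\Big(\frac{\gamma B}{1+\gamma}-B\ln(1+\gamma)\Big)\le\frac2\gamma e^{-\gamma^2B/5}=\frac2{\gamma k^2}.$$
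Together they contribute at most $2/(\gamma k)\le\sqrt B$. Thus
$$p\,\mathbb E\tau^*\ge\frac B{1+\gamma}-1-2\sqrt B.$$

Subtracting (15) gives $p(\mathbb E\tau^*-\mathbb E\tau)\ge\gamma B/2400-4\sqrt B$. This is $\Omega(\gamma B)$, because $\gamma B=\sqrt{10B\ln k}$ and $k$ is large. By (14), the regret is $\Omega(\gamma v)$.

The largest of the bounds (a), (b) and (c) gives Theorem 2. ∎

## 8. Application: dynamic pricing

A seller has $B$ items and posts prices to $T\ge B$ buyers whose values are i.i.d. in $[0,1]$. Babaioff et al. [BDKS] obtain regret $O((B\log T)^{2/3})$ against the best fixed price, and show that $o(B^{2/3})$ is impossible. Against the optimal policy, [BKS] obtain $B^{2/3}$ up to factors logarithmic in $T$. Theorem 1 closes this gap.

**Corollary 7.** Regret $O(B^{2/3})$ against the optimal dynamic policy is achievable, uniformly in $T$.

**Proof.** Run the algorithm with $d=2$ on the prices $0,1/m,\dots,(m-1)/m$, where $m=\lceil B^{1/3}\rceil$. Let $V\le B$ be the linear-programming value for this grid.

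Take a feasible solution of the linear program on any finite set of prices. Round each price down to the grid, and reduce its number of offers so that its expected number of sales is unchanged. This preserves feasibility and loses at most $B/m$ in revenue.

A deterministic policy uses only finitely many prices, so (1) gives $\mathrm{OPT}\le(1+1/B)(V+B/m)$. By (12), the regret is $O(\sqrt{mB}+B/m)=O(B^{2/3})$. ∎
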